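\documentclass[conference]{IEEEtran}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bM}{{\boldsymbol{M}}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bG}{{\boldsymbol{G}}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\al}{\alpha}

\begin{document}
\pagestyle{empty}

\title{On Unique Multisets and MDS Codes With Constrained Generator Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Dau, Song, and Yuen (ISIT'14) that their Unique-Multiset Conjecture,
and with it the Simplified GM-MDS Conjecture, holds when any two of the prescribed zero sets have
at most one element in common. We give a short proof. A single greedy rule builds a chain of
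nested sets, and the $\ell$th set of the chain meets the $\ell$th zero set in more elements than
it meets any earlier one. The unique multiset is read off from this chain. The corresponding
$[n,k]_q$ Maximum Distance Separable (MDS) codes exist for every prime power $q \geq n+k-1$, with
no restriction on the row weights.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Two Conjectures on MDS Codes}

Which entries of a generator matrix of an $[n,k]_q$ MDS code can be required to vanish?
Let $\bM$ be a $k \times n$ binary matrix, $k \leq n$, and let $Z_i$ be the set of positions of
the zeros in its $i$th row. If the generator matrix is to vanish wherever $\bM$ does, then the
\emph{MDS Condition}
\begin{equation}
\label{eq:mds}
|\cap_{i \in I} Z_i| \leq k - |I| \quad \text{for all nonempty } I \subseteq \{1,\ldots,k\}
\end{equation}
is necessary. The \emph{GM-MDS Conjecture} of Dau, Song, and Yuen~\cite{DSY} asserts that it is
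also sufficient once $q \geq n+k-1$. In the \emph{Simplified} conjecture, every $Z_i$ has
exactly $k-1$ elements. They reduced the question to the statement about sets in
Fig.~\ref{fig:um}, and their main result \cite[Theorem~7]{DSY} proves that statement when
$|Z_i \cap Z_{i'}| \leq 1$ for all $i \neq i'$. This theorem is the subject of the present paper.

\begin{figure}[htb]
\centering
\fbox{\parbox{3.2in}{
\centerline{\bf Unique-Multiset Conjecture \cite{DSY}}
Suppose that the sets $Z_1,\ldots,Z_k$ have $k-1$ elements each and satisfy (\ref{eq:mds}).
A \emph{selection} is a tuple $(S_1,\ldots,S_k)$ of subsets $S_i \subseteq Z_i$ whose sizes are
$0,1,\ldots,k-1$ in some order. Then some multiset is the multiset union of exactly one selection.
}}
\caption{The set problem of Dau, Song, and Yuen}
\label{fig:um}
\end{figure}

\subsection{Related Work}

\textbf{The Original Proof.}
In~\cite{DSY}, a selection with $|S_i| = i-1$ is built so that each $S_i$ absorbs the
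intersections of $Z_i$ with $Z_2,\ldots,Z_{i-1}$ and $Z_{i+1}$, the first two sets and the last
being treated separately. A competing selection is then described by an irredundant sequence of
moves of entries in an array. Two claims bound the downward and the upward moves, and an induction
shows that the sequence is empty. We keep two ideas from that proof: the sizes $|S_i| = i-1$, and
the attention paid to the common element of two consecutive sets.

\textbf{Degree Reduction.}
Heidarzadeh and Sprintson~\cite{HS} settled the GM-MDS Conjecture for $k \leq 5$. They delete
roots from the polynomials attached to the rows until only one has full degree, and then remove
that row from the determinant \cite[Lemma~1]{HS}. Our uniqueness argument is a counterpart of this
step for multisets.

\textbf{The GM-MDS Theorem.}
The full GM-MDS Conjecture was proved by Lovett~\cite{Lovett} and, independently, by Yildiz and
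Hassibi~\cite{YH}. Both proofs generalize the statement and use an induction on several
parameters, in which tight subfamilies are merged and variables are specialized. They show that a
determinant is nonzero. The theorem considered here asserts more about its special case, namely
that some monomial occurs only once in the expansion of that determinant, before any cancellation.
The proof in~\cite{DSY} is the only earlier proof of this assertion that we know.

\subsection{Our Contribution}

We prove \cite[Theorem~7]{DSY} in full as Theorem~\ref{thm:main}. The whole argument consists of
Lemma~\ref{lem:chain} and one further paragraph, and it uses no outside result.
The new ingredient is a chain of nested subsets of the ground set. Building the chain takes one
rule and one invariant. The same invariant forces the selection one row at a time, so that no
analysis of moves between rows is needed.

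We also include the passage from multisets to codes, so the paper is self-contained.
It yields Corollary~\ref{cor:code}, which allows arbitrary row weights and does not use the
generalized Hall theorem of~\cite{DSY}. A known short proof of the latter is recalled in the
Appendix.

\subsection{Definitions and Notation}

We write $[n] = \{1,\ldots,n\}$, and $\fq$ is the field of order $q$. A matrix $\bG$ \emph{fits}
$\bM$ if it has a zero wherever $\bM$ does. The multiset union of $S_1,\ldots,S_k$ contains each
element as many times as there are indices $i$ for which it lies in $S_i$. We call a multiset
\emph{unique} if it is the multiset union of exactly one selection. In~\cite{DSY} a selection is
recorded together with a permutation $\sigma$ of $[k]$. The two descriptions agree, since
$\sigma(i) = |S_i|+1$.

Section~\ref{sec:chain} constructs the chain, Section~\ref{sec:main} applies it, and
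Section~\ref{sec:conclusion} contains closing remarks.

\section{A Chain of Nested Sets}
\label{sec:chain}

Think of revealing elements one by one, with $Z_i$ scoring a point whenever one of its elements is
revealed. We want $Z_1, Z_2, \ldots, Z_k$, in turn, to get strictly ahead of all their predecessors.

\begin{lemma}
\label{lem:chain}
Let $Z_1,\ldots,Z_k$, $k \geq 2$, be sets of size $k-1$ such that any two share at most one element
and no element lies in all of them. After renumbering the $Z_i$, there are sets
$U_1 \subseteq U_2 \subseteq \cdots \subseteq U_k$ such that for all $i, \ell \in [k]$,
\begin{equation}
\label{eq:chain}
|Z_i \cap U_\ell| \
\begin{cases}
\leq \ell - 2, & \text{if } i < \ell,\\
= \ell - 1, & \text{if } i = \ell,\\
\leq \ell, & \text{if } i > \ell.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $U_1 = Z_{k-1} \cap Z_k$. If this set has an element, then one of $Z_1,\ldots,Z_{k-2}$ misses
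it, and we renumber these sets so that $Z_1$ does. As $|U_1| \leq 1$, (\ref{eq:chain}) holds for
$\ell = 1$. For $\ell = 2,\ldots,k$, obtain $U_\ell$ from $U_{\ell-1}$ by the following rule.
\begin{quote}
\emph{Add elements of $Z_\ell \setminus Z_{\ell-1}$ until exactly $\ell-1$ elements of $Z_\ell$
are present.}
\end{quote}
This can be done. By (\ref{eq:chain}) for $\ell-1$, at most $\ell-1$ elements of $Z_\ell$ are
present at the start. If $\ell < k$, then $|Z_\ell \setminus Z_{\ell-1}| \geq k-2 \geq \ell-1$.
If $\ell = k$, then all of $Z_k$ can be reached, because $Z_k \cap Z_{k-1} = U_1$ is already present.

The added elements lie in $Z_\ell \setminus Z_{\ell-1}$. Hence the count for $Z_{\ell-1}$ stays at
$\ell-2$, and the count for any other $Z_i$, $i \neq \ell$, grows by at most one. This gives
(\ref{eq:chain}) for $\ell$.
\end{proof}

\section{From the Chain to Multisets and Codes}
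\label{sec:main}

\subsection{Reduction of the Code Problem to the Set Problem}

The next lemma is the reduction of~\cite{DSY}, with spare variables $\al_{n+1},\ldots,\al_N$
allowed. It is needed only for Corollary~\ref{cor:code}.

\begin{lemma}
\label{lem:code}
Let $k \leq n \leq N$, and suppose that the $(k-1)$-subsets $Z_1,\ldots,Z_k$ of $[N]$ admit a unique
multiset. Then for every prime power $q \geq n+k-1$, some $[n,k]_q$ Reed-Solomon code has a
generator matrix $\bG = (g_{i,j})$ with $g_{i,j} = 0$ whenever $j \in Z_i \cap [n]$.
\end{lemma}

\begin{proof}
Put $f_i(x) = \prod_{j \in Z_i}(x - \al_j)$ for indeterminates $\al_1,\ldots,\al_N$. Let $\bA$ be the
$k \times k$ matrix whose $(i,s)$ entry is the coefficient of $x^{k-s}$ in $f_i$. Expanding the
determinant gives
\[
\det(\bA) = \sum_{(S_1,\ldots,S_k)} \pm \prod_{i=1}^k \prod_{j \in S_i} \al_j,
\]
where the sum runs over all selections. A unique multiset gives a monomial with coefficient
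$\pm 1$, so $\det(\bA)$ is a nonzero polynomial over $\fq$. The first column of $\bA$ is constant,
and every entry has degree at most one in each $\al_j$. Therefore the nonzero polynomial
\[
\det(\bA) \prod_{1 \leq j < j' \leq n} (\al_j - \al_{j'})
\]
has degree at most $(k-1)+(n-1) < q$ in each variable. We can thus assign values in $\fq$ to the
variables, one at a time, so that it remains nonzero.

Now $\al_1,\ldots,\al_n$ are distinct, and $f_1,\ldots,f_k$ form a basis of the polynomials of
degree less than $k$. The matrix $\bG = (f_i(\al_j))_{i \in [k],\, j \in [n]}$ generates the
Reed-Solomon code with these evaluation points and has the required zeros.
\end{proof}

\subsection{Results on the Unique-Multiset Conjecture}

\begin{theorem}[Dau, Song, and Yuen]
\label{thm:main}
Let $Z_1,\ldots,Z_k$ be sets of size $k-1$ that satisfy (\ref{eq:mds}), with
$|Z_i \cap Z_{i'}| \leq 1$ for all $i \neq i'$. Then they admit a unique multiset.
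\end{theorem}

\begin{proof}
For $k = 1$ there is only one selection, so let $k \geq 2$. By (\ref{eq:mds}) with $I = [k]$, no
element lies in every $Z_i$. Take the chain of Lemma~\ref{lem:chain} and set
$S_i = Z_i \cap U_i$. This is a selection, with $|S_i| = i-1$.

Suppose that a different selection $(T_1,\ldots,T_k)$ has the same multiset union, and let $\ell$ be
the largest index with $T_\ell \neq S_\ell$. Discard the common sets of index greater than $\ell$.
Then $T_1,\ldots,T_\ell$ have sizes $0,\ldots,\ell-1$ in some order and have the same union as
$S_1,\ldots,S_\ell$. In particular, $T_i \subseteq Z_i \cap U_\ell$ for $i \leq \ell$.
By (\ref{eq:chain}), the one of size $\ell-1$ can only be $T_\ell$, and it must be all of
$Z_\ell \cap U_\ell = S_\ell$. This is a contradiction.
\end{proof}

\begin{example}
Let $k = 5$, with the sets $Z_i$ of Table~\ref{tab:chain}. The chain starts from
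$U_1 = Z_4 \cap Z_5 = \{10\}$. We add $5$, then $2$, then $3,6$, and finally $4,7,9$. In each column
of counts, the bold entry exceeds all entries above it, which is what forces $S_5, S_4, \ldots, S_1$
in that order. The resulting unique multiset is $\{2,3,4,5,5,6,7,9,10,10\}$.
\end{example}

\begin{table}[htb]
\centering
\begin{tabular}{|l|ccccc|l|}
\hline
 & $U_1$ & $U_2$ & $U_3$ & $U_4$ & $U_5$ & $S_i$\\
\hline
$Z_1 = \{1,2,3,4\}$  & \textbf{0} & 0 & 1 & 2 & 3 & $\varnothing$\\
$Z_2 = \{1,5,6,7\}$  & 0 & \textbf{1} & 1 & 2 & 3 & $\{5\}$\\
$Z_3 = \{2,5,8,9\}$  & 0 & 1 & \textbf{2} & 2 & 3 & $\{2,5\}$\\
$Z_4 = \{3,6,8,10\}$ & 1 & 1 & 1 & \textbf{3} & 3 & $\{3,6,10\}$\\
$Z_5 = \{4,7,9,10\}$ & 1 & 1 & 1 & 1 & \textbf{4} & $\{4,7,9,10\}$\\
\hline
\end{tabular}
\caption{The counts $|Z_i \cap U_\ell|$ and the selection they force.}
\label{tab:chain}
\end{table}

\begin{corollary}
\label{cor:code}
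Let $\bM$ be a $k \times n$ binary matrix, $k \leq n$, that satisfies the MDS Condition and in which
any two rows have at most one common zero. Then for every prime power $q \geq n+k-1$ there is an
$[n,k]_q$ Reed-Solomon code, hence an MDS code, with a generator matrix that fits $\bM$.
\end{corollary}

\begin{proof}
By (\ref{eq:mds}), $|Z_i| \leq k-1$. Enlarge each $Z_i$ to size $k-1$ with new elements
$n+1,\ldots,N$, each used in one set only. No intersection of two or more sets changes, so
Theorem~\ref{thm:main} applies to the enlarged sets. Lemma~\ref{lem:code} then gives the code.
\end{proof}

Padding with new elements is mentioned in~\cite{Lovett}. It leaves the bound on $q$ unchanged here
because the new elements do not become evaluation points.

\section{Conclusion}
\label{sec:conclusion}

The theorem of Dau, Song, and Yuen follows from a greedy chain of nested sets. The bound on the
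pairwise intersections is used only to build the chain: any sets $Z_i$ with a chain satisfying the
first two lines of (\ref{eq:chain}) admit a unique multiset, by the same proof. We do not prove the
Unique-Multiset Conjecture for general intersections, and we do not know whether such a chain
always exists under the MDS Condition.

\section*{Appendix}

\subsection*{Relation With the Generalized Hall Theorem}

The other theorem proved in~\cite{DSY} is not used above. We record a short proof for completeness.
Its idea, to apply the classical theorem on $k$ of the coordinates, appears in the proof of
\cite[Theorem~2.5]{BGM}, and we claim no novelty for it. The classical theorem~\cite{Hall} says that
if any $t$ members of a finite family of finite sets cover at least $t$ elements, for every $t$,
then the family has distinct representatives.

\begin{theorem}[{\cite[Theorem~2]{DSY}}]
Let $d = n-k \geq 0$, and let $R_1,\ldots,R_k \subseteq [n]$ satisfy
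$|\cup_{i \in I} R_i| \geq d + |I|$ for all nonempty $I \subseteq [k]$. Then, in polynomial time, the
$R_i$ can be shrunk to size $d+1$ with all these inequalities preserved.
\end{theorem}

\begin{proof}
Fix $r \in [k]$ and a $d$-subset $D$ of $R_r$. The sets $R_i \setminus D$ satisfy Hall's condition,
so they have distinct representatives $a_1,\ldots,a_k$. Replace $R_r$ by $D \cup \{a_r\}$. If
$r \notin I$, the union over $I$ is unchanged. If $r \in I$, it contains $D$ and the $|I|$ further
elements $a_i$, $i \in I$. Doing this for $r = 1,\ldots,k$ in turn takes $k$ bipartite matching
computations.
\end{proof}

\end{document}
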